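\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sbh}{S_{\rm BH}}

\begin{document}

\begin{center}
{\bf\Large Statistical Description of Rotating Kaluza-Klein Black Holes at One Loop}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the microscopic count of rotating Kaluza-Klein (D0-D6) black holes in type II string theory on $T^6$ to the logarithmic correction to their entropy. With three extra branes, any D0-D6 charge is dual to a D1-D5 system in Taub-NUT whose central charge can be chosen almost freely. At the orbifold point we prove an asymptotic formula for its density of states, which gives $\Sbh-6\ln\Sbh$. This agrees with the one-loop supergravity result for non-extremal black holes, including Schwarzschild, Kerr and Myers-Perry. With standard assumptions on the strongly coupled CFT, we also obtain the $T^{3/2}$ law and the extremal entropy $S_0-7\ln S_0$, at both slow and fast rotation. For extremal Kerr this is the coefficient predicted by Sen, with the rotational zero modes included.
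\end{abstract}

\section{Introduction}

The one-loop entropy of an extremal Kerr black hole in $\cN=8$ supergravity is \cite{senrot}
\begin{equation}\label{kerr}
S=2\pi|J|-7\ln|J|+O(1)\,.
\end{equation}
The coefficient of the logarithm is fixed by the trace anomaly of the massless fields and by the zero modes of the throat. Several microscopic models give the first term, so the second is needed to test them. The same holds for the Kaluza-Klein (KK) black holes with $N_0$ D0 and $N_6$ D6 branes, of which Kerr is the neutral member.

The leading entropy of extremal KK black holes was reproduced from intersecting D3 branes by Emparan and Horowitz for slow rotation \cite{eh}, and by Emparan and Maccarrone for fast rotation \cite{em}. Their model takes $N_0=4k^3n$ and $N_6=4l^3n$, treats the intersections as independent, and is justified on the fast branch only near $|J|=N_0N_6/2$. Extremal Kerr was later reached through a solution-generating transformation \cite{hr}, through duality after a small change of charges \cite{ntt,jn}, and through asymptotic symmetries \cite{kerrcft,aot}. These works all concern the area term.

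Logarithmic corrections have been matched in detail for BPS black holes (see \cite{senrot,ratio} and references therein). Without supersymmetry there is the BTZ black hole \cite{sennon}, and the match by Pathak, Porfyriadis, Strominger and Varela \cite{ppsv} for a near-extremal charged black hole in five dimensions. In both cases there is no trace anomaly, and ref.~\cite{ppsv} leaves the four-dimensional extremal problem open. The macroscopic corrections for Kerr and KK black holes are known \cite{senrot,sennon,cglz}, but we are not aware of a microscopic derivation.

In this paper we give one, in three steps.
\begin{itemize}
\item We show that, for all $N_0$ and $N_6$, adding two D2 branes and one D4 brane makes the charges dual to those of $N$ D1 branes and one D5 brane in Taub-NUT. Here $N$ is {\it any} integer coprime to $N_0N_6$. The idea of perturbing the charges comes from \cite{ntt}. Our perturbation is bounded and leaves the quartic invariant unchanged, so it is harmless at logarithmic order.
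\item We prove an asymptotic formula, with prefactor, for the number of states of ${\rm Sym}^N(T^4)$ at fixed spins and charges. It gives $\Sbh-6\ln\Sbh$ for every non-extremal KK black hole.
\item We approach extremality in the interacting CFT and find $S_0-7\ln S_0$ on both branches, with no restriction to the vicinity of $|J|=N_0N_6/2$. This includes \eqref{kerr}.
\end{itemize}
The first two statements about charges and about the orbifold are proved in the appendices. Their application to black holes uses two physical assumptions, stated in section~\ref{sec:d0d6}. The third step also needs the two holographic assumptions of section~\ref{sec:ext}.

\section{Kaluza-Klein black holes at one loop}

The general solution \cite{rash,larsen} has parameters $p,q\geq 2m\geq 2|\alpha|$, with
\begin{equation}
4G_4M=p+q\,,\qquad Q^2=\frac{q(q^2-4m^2)}{4(p+q)}\,,\qquad P^2=\frac{p(p^2-4m^2)}{4(p+q)}\,.
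\end{equation}
We take the charges non-negative and define
\begin{equation}
\ell=N_0N_6=\frac{2PQ}{G_4}\,,\qquad F=\frac{pq\,(pq+4m^2)^2}{16G_4^2(p+q)^2}\,.
\end{equation}
Then $J^2=F\alpha^2/m^2$ and $F-\ell^2/4=pqm^2/4G_4^2$, and the area law becomes
\begin{equation}\label{area}
\Sbh=S_L+S_R\,,\qquad S_L=2\pi\sqrt{F-J^2}\,,\qquad S_R=2\pi\sqrt{F-\ell^2/4}\,.
\end{equation}
The general black hole of $\cN=8$ supergravity has an entropy of this form, with $-\ell^2/4$ replaced by the quartic invariant of the charges. The mass and moduli enter only through $F$ \cite{cc}.

Extremality is reached when one of the two terms vanishes:
\begin{itemize}
\item {\bf Slow rotation:} $|J|<\ell/2$ and $S_R\to0$.
\item {\bf Fast rotation:} $|J|>\ell/2$ and $S_L\to0$.
\end{itemize}
In both cases the remaining entropy is
\begin{equation}
S_0=2\pi\sqrt{|J^2-\ell^2/4|}\,.
\end{equation}
We call the small term $s$. To first order, $s$ is proportional to the temperature $T$ and $M-M_{\rm ext}$ is proportional to $s^2$.

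Now let the size $a$ of the black hole grow, with its shape and the moduli fixed. In $D$ dimensions, the logarithm of the number of states per unit mass, at fixed charges and fixed Cartan components of the spin, is \cite{sennon}
\begin{equation}\label{sen}
\Sbh+\Big(C_{\rm local}-\frac{D-4}{2}(1+n_V)-\frac{D-2}{2}N_C\Big)\ln a\,.
\end{equation}
Here $n_V$ is the number of vector fields and $N_C$ is the rank of the rotation group. $C_{\rm local}$ is the integrated trace anomaly. For neutral black holes in $D=4$,
\begin{equation}\label{cloc}
C_{\rm local}=\frac1{90}\Big(2n_S-26n_V+7n_F-\frac{233}{2}n_{3/2}+424\Big)\,.
\end{equation}
The $\cN=8$ multiplet has $(n_S,n_V,n_F,n_{3/2})=(70,28,28,8)$, so $C_{\rm local}=-10$. In this theory the on-shell anomaly reduces to the Euler density, so the same value applies to charged solutions. This was checked directly on the static $Q=P$ KK black hole in \cite{cglz}.

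It is convenient to count states per unit $\Sbh$, which multiplies the density by $T\sim1/a$. Writing $\Omega$ for the number of states and using $\Sbh\sim a^2$, we get
\begin{equation}\label{macro6}
\ln\frac{d\Omega}{d\Sbh}=\Sbh-6\ln\Sbh+O(1)\,.
\end{equation}

For an extremal rotating black hole, the zero modes of the throat subtract 360 from the last term in \eqref{cloc} \cite{senrot}. The correction is then $(\frac12C_{\rm local}-2)\ln S_0=-7\ln S_0$. This number is now understood as the normalization of the low-temperature partition function at fixed $J$ and charges \cite{imt,rrt,ksst},
\begin{equation}\label{macro7}
Z(T)\ \propto\ S_0^{-7}e^{S_0}\;s_T^{3/2}e^{s_T/2}\,,
\end{equation}
where $s_T\propto T$ is the classical value of $s$ and energies are measured from extremality. Equations \eqref{macro6} and \eqref{macro7} are what we wish to reproduce.

\section{Microscopic model of rotating D0-D6 black holes}

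\subsection{Rotating states in the $(4,4)$-SCFT}

The relative motion of $N$ D1 branes and one D5 brane on $T^4\times S^1$ is described by a SCFT with $c=6N$, whose moduli space contains the orbifold ${\rm Sym}^N(T^4)$ \cite{lm}. We work in the Ramond sector. For each chirality $\sigma=L,R$, a state has a level $h_\sigma=L_0-c/24$, an $SU(2)$ charge $J_\sigma\in\frac12\mathbb Z$, and four $U(1)$ charges $k_\sigma$. The vector $(k_L,k_R)$ lies in the Narain lattice of $T^4$. We need the states with $h_L=h_R=h$ and $k_\sigma=0$. Define
\begin{equation}\label{ssigma}
S_\sigma=2\pi\sqrt{Nh-J_\sigma^2}\,,\qquad \beta_\sigma=\frac{2\pi^2N}{S_\sigma}\,.
\end{equation}

The result at the orbifold point is the following. Let $N\to\infty$, with $h/N$ and $J_\sigma/N$ tending to limits at which
\begin{equation}\label{hp}
S_LS_R>\pi^2N^2\,,\qquad\text{that is,}\qquad \beta_L\beta_R<4\pi^2\,.
\end{equation}
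Then, for any fixed $\delta>0$, the number of these states with level in $[h,h+\delta]$ is asymptotic to $\rho(h)\int_0^\delta e^{(\beta_L+\beta_R)y}dy$, where
\begin{equation}\label{rho}
\boxed{\ \rho(h)=G\,\frac{\pi^8N^2}{S_L^4S_R^4}\;e^{S_L+S_R}\ }
\end{equation}
The factor $G$ is finite and positive, and depends only on the limiting ratios and on the moduli of $T^4$.

We prove this in appendix~\ref{app:count}. The range \eqref{hp} is the black hole phase identified in \cite{keller,hks}. The prefactor has a simple origin. In the thermal ensemble the twelve quantities $(h_\sigma,J_\sigma,k_\sigma)$ have Gaussian fluctuations with variance of order $N$. Fixing them all costs a factor $N^{-6}$, and we show that no other power of $N$ arises.

\subsection{Microscopics of D0-D6}\label{sec:d0d6}

Take $N_0,N_6\geq1$. If either charge vanishes we replace it by one, so that Schwarzschild and Kerr correspond to $\ell=1$. We then add two D2 branes and one D4 brane, oriented as in appendix~\ref{app:dual}.

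These additions change the classical entropy by at most $O(1)$. The potentials conjugate to the added charges vanish on the original solution, so by the first law there is no first-order change. Since $\Sbh$ scales as $a^2$ while the charges scale as $a$, the second-order change is $O(a^0)$.

In appendix~\ref{app:dual} we construct, for every positive $N$ coprime to $\ell$, an exact duality to the charges
\begin{equation}\label{dual}
1\ {\rm D6}\,,\qquad \ell\ {\rm D0}\,,\qquad N\ {\rm D2}\,,\qquad 1\ {\rm D2}'\,,
\end{equation}
where the two kinds of D2 branes wrap orthogonal two-tori. The quartic invariant is still $-\ell^2/4$. In M theory, \eqref{dual} describes two stacks of M2 branes in a Taub-NUT space of unit charge, with $\ell$ units of momentum on the fiber. The usual five-dimensional duality turns the M2 branes into $N$ D1 branes and one D5 brane, with no momentum along their common circle. The 4D-5D relation \cite{gsy} gives their spins,
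\begin{equation}
J_L=J\,,\qquad J_R=\ell/2\,.
\end{equation}

So the moduli space of this charge sector has a region where the black hole is a vacuum KK solution, up to negligible charges. It has another region where the black hole is a near-extremal D1-D5 system, and there $F=Nh$ \cite{blmpsv}. We relate the two by making the following assumptions.
\begin{itemize}
\item[(i)] In the D1-D5 region, the black hole microstates are the states of the SCFT. We omit the center-of-mass and monopole modes, which lie outside the horizon, as in BPS counting \cite{hair}. The exterior gas is likewise omitted from \eqref{sen}.
\item[(ii)] The count can be carried between the two regions at fixed charges, spin and horizon area, hence at fixed $F$, with its logarithm changing by $O(1)$.
\end{itemize}
The second assumption extends the adiabatic argument of \cite{dst} to one loop. It is natural on $T^6$, where there is no moduli-dependent Gauss-Bonnet coupling to shift the entropy.

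It remains to choose $N$. The limit that defines \eqref{sen} scales the geometry uniformly. In the D1-D5 throat this means keeping the BTZ radius fixed in units of the AdS$_3$ radius, so $N$ must grow in proportion to $\Sbh$. If $N$ grew more slowly, a tower of additional modes would become parametrically light at the horizon. If it grew faster, we would leave the phase \eqref{hp}.

We therefore take $N$ to be a prime that does not divide $\ell$, with $N/\sqrt{S_LS_R}$ tending to a constant below $1/\pi$. Such primes exist. By the prime number theorem, any window of fixed relative width contains arbitrarily many primes, while $\ell=O(N)$ has at most one prime factor of that size.

Setting $Nh=F$ turns \eqref{ssigma} into \eqref{area}. Since $d\Sbh/dh=\beta_L+\beta_R$ stays finite, and $N\sim S_L\sim S_R$, eq.~\eqref{rho} gives
\begin{equation}\label{micro6}
\ln\frac{d\Omega}{d\Sbh}=\Sbh+(2-4-4)\ln\Sbh+O(1)\,.
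\end{equation}
This is exactly \eqref{macro6}, for all ratios of mass, charges and spin away from extremality.

The leading term in \eqref{micro6} is the known D1-D5 agreement, carried over by (ii). The logarithm is a new test. Its coefficient has been computed separately in the two regions, from the four-dimensional trace anomaly in one and by counting states in the other, and assumption (ii) would be false if the results differed.

\section{Extremal limits and Myers-Perry black holes}

\subsection{Slow and fast rotation}\label{sec:ext}

At extremality one sector of the CFT becomes cold:
\begin{itemize}
\item {\bf Slow rotation.} The right sector is cold, with spin $J_c=\ell/2$.
\item {\bf Fast rotation.} The left sector is cold, with spin $J_c=|J|$.
\end{itemize}
This is the same assignment as in \cite{em}. In either case the cold sector has entropy $s$ and the hot one has $\sqrt{S_0^2+s^2}$, so we can treat both branches together.

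The behavior of $G$ at small $s/N$ is sensitive to the chiral algebra, which is greatly enlarged at the orbifold point. We therefore move to strong coupling and make two standard assumptions about the holographic CFT.
\begin{itemize}
\item[(iii)] In the range \eqref{hp} the modular transform of the partition function is dominated by operators of bounded dimension \cite{hks,dpq}, and the density of states follows from the saddle point.
\item[(iv)] These operators form the Fock space of supergravity on AdS$_3\times S^3\times T^4$ \cite{deboer}. Its chiral generators, on each side, are the $\cN=4$ superconformal currents, four $U(1)$ currents and four free fermions. The other single-particle quasi-primaries have both weights at least $1/2$, bounded spin, and polynomially growing multiplicity.
\end{itemize}

The modular anomaly of the currents gives the same exponent as in appendix~\ref{app:count}, and hence the same Gaussian integral. So \eqref{rho} holds, with $G$ the trace over light operators,
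\begin{equation}
G={\rm Tr}_{\rm NS}\,(-1)^{\sf F}\prod_\sigma e^{-\epsilon_\sigma L_0^\sigma+2\pi i\mu_\sigma J_0^\sigma}\,,
\qquad \epsilon_\sigma=\frac{2S_\sigma}{N}\,,\qquad \mu_\sigma=\frac{2J_\sigma}{N}\,.
\end{equation}
Let $\epsilon=2s/N$ refer to the cold sector and $\bar\epsilon$ to the hot one. We fix $S_0/N$ at a large value, send $N\to\infty$, and consider the window
\begin{equation}\label{window}
\frac{\pi^2N}{S_0}<\frac sN\ll1\,,
\end{equation}
which lies inside \eqref{hp}.

By (iv), the hot chiral generators and all the non-chiral operators together contribute $O(\epsilon^{-1}e^{-\bar\epsilon/2})$ to $\ln G$. This is negligible, because $\bar\epsilon>4\pi^2/\epsilon$. Only the vacuum character of the cold sector remains. This is the mechanism by which the Schwarzian arises in two-dimensional CFTs \cite{gmt,hitz}. With $\mathsf q=e^{-\epsilon}$,
\begin{equation}\label{vac}
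G\simeq\frac{1-\mathsf q}{|1-e^{i\pi\mu}\mathsf q^{1/2}|^4}
\prod_{n\geq1}\frac{|1-e^{i\pi\mu}\mathsf q^{n-1/2}|^8}{(1-\mathsf q^n)^6\,|1-e^{2\pi i\mu}\mathsf q^n|^2}\,.
\end{equation}
The six neutral towers come from $L_{-n}$, $J^3_{-n}$ and the $U(1)$ currents. The first factor removes $L_{-1}$ and the four supercharges that annihilate the vacuum.

This expression is even and has period two in $\mu$, so we can take $\mu$ to be the distance from $2J_c/N$ to the nearest even integer. Our freedom in $N$ lets us keep $\mu$ at a fixed value in $(0,1)$. For $0<x<1$ and $\epsilon\to0$, the modular properties of the $\eta$ and $\vartheta$ functions give
\begin{align}
\prod_n(1-\mathsf q^n)^{-1}&\simeq\sqrt{\epsilon/2\pi}\;e^{\pi^2/6\epsilon}\,,\nonumber\\
\prod_n|1-e^{2\pi ix}\mathsf q^n|^{-2}&\simeq2\sin(\pi x)\,e^{2\pi^2B(x)/\epsilon}\,,\\
\prod_n|1-e^{2\pi ix}\mathsf q^{n-1/2}|^{2}&\simeq e^{-2\pi^2B(x)/\epsilon}\,,\nonumber
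\end{align}
where $B(x)=x^2-x+\frac16$. Since $1+2B(\mu)-8B(\mu/2)=2\mu$, we find
\begin{equation}\label{gext}
G\simeq\frac{\sin\pi\mu}{64\pi^3\sin^4(\pi\mu/2)}\;\epsilon^4\,e^{2\pi^2\mu/\epsilon}\,.
\end{equation}

The exponential is absorbed into $e^s$ by the shift $h\to h+\mu/2$, because $\partial s/\partial h=4\pi^2/\epsilon$. It is a one-loop correction to the extremal energy, and from now on we measure $s$ from the corrected edge of the spectrum. The factor $\epsilon^4$ cancels the $s^{-4}$ in \eqref{rho}. Using $dh=s\,ds/2\pi^2N$ we obtain
\begin{equation}\label{micro7}
\boxed{\ d\Omega\simeq\frac{\pi^3\sin\pi\mu}{8\sin^4(\pi\mu/2)}\;
\frac{e^{\sqrt{S_0^2+s^2}}}{N^3S_0^4}\;s\,e^{s}\,ds\ }
\end{equation}
The relative corrections are small throughout \eqref{window} and do not grow with $S_0$.

Now $N^3S_0^4\propto S_0^7$. To pass to the canonical ensemble, write $M-M_{\rm ext}=\gamma s^2$ and $s_T=T/2\gamma$, and drop classical terms of relative order $s/S_0$ in the exponent, as in \eqref{macro7}. Then
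\begin{equation}
Z(T)\propto S_0^{-7}e^{S_0}\int ds\;s\,e^{s-s^2/2s_T}
\simeq\sqrt{2\pi}\;S_0^{-7}e^{S_0}\,s_T^{3/2}e^{s_T/2}\,.
\end{equation}
Both powers agree with \eqref{macro7}, on both branches. Taking $\ell=1$ and $|J|\to\infty$ gives \eqref{kerr}.

The constant $\gamma$ has dropped out, so the result is insensitive to the mass renormalization found in \cite{em}. The comparison also needs no identification of the mass with a level of the CFT, since it refers to the edge of the spectrum at given $J$ and $\ell$.

\subsection{4D vs 5D corrections}

For $N_6=1$ and a large KK circle, the solution becomes a Myers-Perry black hole with spins $J_{1,2}=\ell/2\pm J$ \cite{eh,em}. In this case the first step of appendix~\ref{app:dual} is unnecessary, and we only need to add two M2 branes. The count is the same as before, but the macroscopic calculation is quite different.

In $D=5$ there is no anomaly, and $n_V=27$, $N_C=2$. Equation \eqref{sen} gives $-17\ln a$ per unit mass, or $-18\ln a$ per unit entropy. Since now $\Sbh\sim a^3$, this is again $-6\ln\Sbh$.

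At extremality we apply the rules of \cite{senrot}. Each vector field contributes $-\frac12\ln a$. Each of the five generators of the isometry group $SL(2,\mathbb R)\times U(1)^2$ contributes $-\frac32\ln a$. The total is $-21\ln a=-7\ln S_0$, in agreement with \eqref{micro7}.

So the same microscopic number is recovered from a trace anomaly in four dimensions and from the 27 gauge fields in five. This is a further check of assumption (ii).

\section{Discussion}

We have extended the statistical description of rotating KK black holes to the first quantum correction. The description covers arbitrary D0 and D6 charges, both extremal branches, and the non-extremal solutions, and it does not need independent brane intersections.

The result bears on an open point in the gravitational calculation. The rotational zero modes counted in \cite{senrot} were found to be singular in harmonic gauge on the Kerr throat \cite{rrt}; see also \cite{bgs}. Leaving them out raises the coefficient of $\ln S_0$ by $1/2$, which in $\cN=8$ supergravity would give $-13/2$. The microscopic value $-7$ indicates that their contribution is present at fixed $J$.

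The extremal coefficient also connects to BPS counting. For small $\mu$ the prefactor in \eqref{micro7} is $2(N\mu)^{-3}S_0^{-4}$. The factor $S_0^{-4}e^{S_0}$ is the known growth of the $\cN=8$ index (see \cite{sennon}, table 1). The quantity $N\mu/2$ is the spin measured from the nearest spectral flow of a Ramond ground state. The three additional powers thus measure the distance from supersymmetry. At $\mu=0$ the cold sector has extra zero modes and \eqref{gext} does not apply.

There is a simple check on the role of the eight $U(1)$ charges. For ${\rm Sym}^N(K3)$ they are absent, and the Gaussian argument suggests $-2\ln\Sbh$. Indeed, for a neutral black hole in $\cN=4$ supergravity, \eqref{cloc} gives $C_{\rm local}=-2$ with any number of vector multiplets, and hence $-2\ln\Sbh$. We have not carried out the full analysis in that case, where the Gauss-Bonnet coupling depends on the moduli.

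Several things are not derived here. The mass of the vacuum black hole enters through the classical function $F$, and is not computed from the branes. The $O(1)$ term depends on $S_0/N$ and $\mu$, and we do not expect it to be preserved along moduli space. Our control of the extremal limit is restricted to the window \eqref{window}, which fixes the normalization of the $T^{3/2}$ law but does not reach $s\sim1$. Finally, as in the macroscopic calculations, we treat the black hole as a long-lived state and neglect its decay by Hawking and superradiant emission.

\section*{Appendices}
\appendix

\section{From D0-D6 to D1-D5: General charges}\label{app:dual}

Let $x_i,y_i$ be a basis of one-cycles of the $i$-th factor in $T^6=T^2\times T^2\times T^2$. After T-duality along the three $y_i$, all our branes are D3 branes. Their charge is an element of $\wedge^3\mathbb Z^6$, on which $SL(6,\mathbb Z)$ acts by large diffeomorphisms. The existence of the map below is an instance of the transitivity results of Bhargava and Krutelevich \cite{bhargava,krut}. We give it explicitly.

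Omitting wedge symbols, the charge is
\begin{equation}
\omega=N_6\,x_1x_2x_3+N_0\,y_1y_2y_3+x_1y_2y_3+y_1x_2y_3+x_1y_1x_3\,.
\end{equation}
The last three terms are the two added D2 branes and the added D4 brane.

First change basis to
\begin{equation}
X_2=N_6x_2+y_1\,,\qquad Y_1=-x_2\,,\qquad X_1=x_1+N_0X_2\,,
\end{equation}
with $X_3=x_3$, $Y_2=y_2$, $Y_3=y_3$. This has determinant one, and
\begin{align}
X_1X_2&=N_6\,x_1x_2+x_1y_1\,,\nonumber\\
\ell\,Y_1Y_2+X_1Y_2+Y_1X_2&=N_0\,y_1y_2+x_1y_2+y_1x_2\,.
\end{align}
Therefore
\begin{align}
\omega&=X_1X_2X_3+\ell\,Y_1Y_2Y_3+X_1Y_2Y_3+Y_1X_2Y_3\nonumber\\
&=-X_2\,(X_1X_3+Y_1Y_3)-Y_2\,(\ell Y_1+X_1)\,Y_3\,.
\end{align}

Next, since $\gcd(N,\ell)=1$, choose integers $m_1,m_2$ with $Nm_2-\ell m_1=1$. Define a primed basis by
\begin{align}
X_1&=N(x_1'-y_3')+\ell\,x_3'\,,\nonumber\\
X_3&=m_1(x_1'-y_3')+m_2\,x_3'\,,\\
Y_1&=y_1'-x_3'\,,\nonumber
\end{align}
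with $X_2=x_2'$, $Y_2=y_2'$, $Y_3=y_3'$. This also has determinant one, and
\begin{equation}
X_1X_3+Y_1Y_3=x_1'x_3'+y_1'y_3'\,,\qquad (\ell Y_1+X_1)Y_3=(\ell y_1'+Nx_1')\,y_3'\,.
\end{equation}
Hence
\begin{equation}
\omega=x_1'x_2'x_3'+\ell\,y_1'y_2'y_3'+N\,x_1'y_2'y_3'+y_1'x_2'y_3'\,.
\end{equation}
T-duality along the $y_i'$ gives \eqref{dual}. None of these operations acts on $J$.

\section{Density of states of the symmetric orbifold}\label{app:count}

We assign to each state the weight
\begin{equation}
W=\exp\sum_\sigma\big(-\beta_\sigma h_\sigma+\nu_\sigma J_\sigma+\xi_\sigma\cdot k_\sigma\big)\,,
\end{equation}
and define $Z_N={\rm Tr}\,W$ and
\begin{equation}
f=\sum_\sigma\frac{\pi^2+\nu_\sigma^2/4+\xi_\sigma^2/2}{\beta_\sigma}\,.
\end{equation}
Fix a real base point with $\xi_\sigma=0$ and $\beta_L\beta_R<4\pi^2$, and let $f_0$ be the value of $f$ there.

To fix the charges we integrate over imaginary displacements $(it_\sigma,i\phi_\sigma,i\zeta_\sigma)$ of the potentials. Since $h_L-h_R$, $2J_\sigma$ and $(k_L,k_R)$ are quantized, the displacements form a group $\mathbb R\times T^{11}$, whose non-compact coordinate is $t_L+t_R$. Below, $C$, $c$ and $\kappa$ denote positive constants that may change from line to line. They can be chosen uniformly near the base point.

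\subsection{Single strings}

The Hilbert space is a Fock space of strings with total length $N$ \cite{dmvv}. A string of length $w$ has partition function
\begin{equation}\label{zw}
z_w=\frac1w\sum_{j\ {\rm mod}\ w}
\mathsf z\Big(\frac{\beta_L+it_L+2\pi ij}{w},\ \frac{\beta_R+it_R-2\pi ij}{w}\Big)\,,
\end{equation}
where
\begin{equation}\label{seed}
\mathsf z(b_L,b_R)=\sum_{k}e^{\sum_\sigma(-b_\sigma k_\sigma^2/2+\xi_\sigma\cdot k_\sigma)}
\prod_\sigma\frac{\big(\sum_{r\in\mathbb Z+1/2}e^{-b_\sigma r^2/2+\nu_\sigma r/2}\big)^2}{\eta(e^{-b_\sigma})^6}\,.
\end{equation}

Consider first the term $j=0$ with small $t_\sigma$, and Poisson-resum. The lattice is unimodular, so its sum gives a prefactor $\prod_\sigma(2\pi/b_\sigma)^2$. For each chirality the fermionic sums give $2\pi/b_\sigma$, and $\eta^{-6}$ gives $(b_\sigma/2\pi)^3$. The powers of $b_\sigma$ cancel, and the leading term is exactly $e^{wf}$.

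The other terms are Gaussian images, with $\phi$ shifted by multiples of $4\pi$ and $\zeta$ by $2\pi$ times lattice vectors, multiplied by $1+O(e^{-cw})$. Their size follows from
\begin{equation}
{\rm Re}\,\frac{(\nu+i\phi)^2}{\beta+it}=\frac{\nu^2}{\beta}-\frac{\beta\,(\phi-\nu t/\beta)^2}{\beta^2+t^2}\,.
\end{equation}
Near the identity of the group, this term of \eqref{zw} therefore has $\mathsf z=e^{wf}+O(e^{w(f_0-\kappa)})$. If $(\phi,\zeta)$ stays away from the identity and $t_\sigma$ is small enough, it has $\mathsf z=O(e^{w(f_0-\kappa)})$.

Now consider a general term. Each factor in \eqref{seed} is a series with positive coefficients, so it is bounded in modulus by its value at the base point. The product of those values is at most $Ce^{wf_0}$. For the $\eta$ functions we can do better. With $b=\beta/w+i\theta$,
\begin{equation}\label{eta}
\left|\frac{\eta(e^{-\beta/w})}{\eta(e^{-b})}\right|^6
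\leq\prod_{n=1}^w\Big(1+4e^{-\beta}\sin^2\frac{n\theta}2\Big)^{-3}
\leq e^{-cw\min(1,\,w^2\|\theta\|^2)}\,,
\end{equation}
where $\|\theta\|$ is the distance to $2\pi\mathbb Z$ and $w\geq2$. For $w\|\theta\|\leq2\pi$, the last step follows from $\sin(n\|\theta\|/2)\geq n\|\theta\|/\pi$ for $n\leq w/2$. Otherwise it follows from $|\sum_{n\leq w}\cos n\theta|\leq\pi/\|\theta\|<w/2$.

So a term in \eqref{zw} is exponentially suppressed unless both $t_L+2\pi j$ and $t_R-2\pi j$ are close to $2\pi w\mathbb Z$. For bounded $t_\sigma$ and large $w$, at most one $j$ has this property. Using the identification $(t_L,t_R)\sim(t_L+2\pi,t_R-2\pi)$, that term is the one with $j=0$ and small $t_\sigma$ already discussed.

We conclude that, in a small neighborhood $U$ of the identity,
\begin{equation}\label{zwasy}
z_w=\frac{e^{wf}}{w}+O(e^{w(f_0-\kappa)})\,,
\end{equation}
while $z_w=O(e^{w(f_0-\kappa)})$ on any compact set outside $U$.

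\subsection{Many strings}

The generating function $\mathcal Z(u)=\sum_Nu^NZ_N$ satisfies
\begin{equation}\label{fock}
\ln\mathcal Z=\sum_wu^wz_w+\sum_w\sum_{\rm states}\sum_{n\geq2}\frac{(\pm1)^{n+1}}{n}\,(u^wW)^n\,,
\end{equation}
where the sign is that of the statistics of the single-string state.

Equation \eqref{seed} shows that such a state has $h_\sigma\geq(J_\sigma^2-\frac14)/w$. Maximizing its weight over $J_\sigma$ gives
\begin{equation}
|W|\leq e^{w(f_0-g)}\,,\qquad
g=(\beta_L+\beta_R)\Big(\frac{\pi^2}{\beta_L\beta_R}-\frac14\Big)>0\,.
\end{equation}
This is where \eqref{hp} is used. For $|u|\leq e^{-f_0+g/3}$ we have $|u^wW|\leq e^{-2wg/3}$ and $\sum_{\rm states}|u^wW|\leq Ce^{wg/3}$. The second term in \eqref{fock} is then bounded by $C\sum_we^{-wg/3}$, and is analytic in this disk.

It follows from \eqref{zwasy} that, in $U$,
\begin{equation}
\mathcal Z(u)=\frac{H(u)}{1-ue^f}\,,
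\end{equation}
where $H$ is analytic and non-zero for $|u|<e^{-f_0+\kappa}$ and continuous in the potentials. We shrink $U$ if necessary so that the pole lies inside this disk. Cauchy's formula then gives
\begin{equation}\label{ZN}
Z_N=H(e^{-f})\,e^{Nf}+O(e^{N(f_0-\kappa)})\,.
\end{equation}
On compact sets outside $U$ there is no pole, and $Z_N=O(e^{N(f_0-\kappa)})$. We define $G$ as the value of $H(e^{-f})$ at the base point. It is positive, being the exponential of a convergent real series.

\subsection{Fixing the charges}

Choose the base point so that
\begin{equation}
h=\frac{N(\pi^2+\nu_\sigma^2/4)}{\beta_\sigma^2}\,,\qquad J_\sigma=\frac{N\nu_\sigma}{2\beta_\sigma}\,.
\end{equation}
This reproduces \eqref{ssigma}, and $Nf_0+\sum_\sigma(\beta_\sigma h-\nu_\sigma J_\sigma)=S_L+S_R$.

The number of states we want is $e^{\sum_\sigma(\beta_\sigma h-\nu_\sigma J_\sigma)}$ times the trace of $W\,\psi(h_R-h)$ over states with the given discrete charges. Here $\psi(y)=e^{(\beta_L+\beta_R)y}$ on $[0,\delta]$ and $\psi=0$ elsewhere.

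Following Stone's proof of the local limit theorem \cite{stone}, we bound $\psi$ above and below by integrable functions with compactly supported Fourier transforms, whose integrals are arbitrarily close to that of $\psi$. Since $W>0$, it is enough to evaluate the trace for these functions. For them, Fourier inversion involves only a compact set of displacements. The part outside $U$ is exponentially small, and inside $U$ we apply Laplace's method to \eqref{ZN}.

For each chirality, the Hessian of $f$ is positive definite. Its determinant is $\pi^2/\beta_\sigma^4$ in the variables $(\beta_\sigma,\nu_\sigma)$ and $1/\beta_\sigma^4$ in the variables $\xi_\sigma$. The spacing of $J_\sigma$ is $1/2$, and the other discrete charges have unit cell volume. Each chirality thus contributes
\begin{equation}
\frac12\,\frac{1}{(2\pi N)^3}\,\frac{\beta_\sigma^4}{\pi}=\frac{\pi^4N}{S_\sigma^4}\,.
\end{equation}
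Multiplying the two factors by $G\,e^{S_L+S_R}\int\psi$ proves \eqref{rho}.

\begin{thebibliography}{99}
\small
\bibitem{senrot} A.~Sen, ``Logarithmic corrections to rotating extremal black hole entropy in four and five dimensions,'' arXiv:1109.3706.
\bibitem{eh} R.~Emparan and G.~T.~Horowitz, ``Microstates of a neutral black hole in M theory,'' hep-th/0607023.
\bibitem{em} R.~Emparan and A.~Maccarrone, ``Statistical description of rotating Kaluza-Klein black holes,'' hep-th/0701150.
\bibitem{hr} G.~T.~Horowitz and M.~M.~Roberts, ``Counting the microstates of a Kerr black hole,'' arXiv:0708.1346.
\bibitem{ntt} S.~Nampuri, P.~K.~Tripathy and S.~P.~Trivedi, ``Duality symmetry and the Cardy limit,'' arXiv:0711.4671.
\bibitem{jn} V.~Jejjala and S.~Nampuri, ``Cardy and Kerr,'' arXiv:0909.1110.
\bibitem{kerrcft} M.~Guica, T.~Hartman, W.~Song and A.~Strominger, ``The Kerr/CFT correspondence,'' arXiv:0809.4266.
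\bibitem{aot} T.~Azeyanagi, N.~Ogawa and S.~Terashima, ``Holographic duals of Kaluza-Klein black holes,'' arXiv:0811.4177.
\bibitem{ratio} M.~Saha, A.~Sen and P.~Shanmugapriya, ``Logarithm of charge ratio in black hole entropy,'' arXiv:2605.30417.
\bibitem{sennon} A.~Sen, ``Logarithmic corrections to Schwarzschild and other non-extremal black hole entropy in different dimensions,'' arXiv:1205.0971.
\bibitem{ppsv} A.~Pathak, A.~P.~Porfyriadis, A.~Strominger and O.~Varela, ``Logarithmic corrections to black hole entropy from Kerr/CFT,'' arXiv:1612.04833.
\bibitem{cglz} A.~Castro, V.~Godet, F.~Larsen and Y.~Zeng, ``Logarithmic corrections to black hole entropy: the non-BPS branch,'' arXiv:1801.01926.
\bibitem{rash} D.~Rasheed, ``The rotating dyonic black holes of Kaluza-Klein theory,'' hep-th/9505038.
\bibitem{larsen} F.~Larsen, ``Rotating Kaluza-Klein black holes,'' hep-th/9909102.
\bibitem{cc} D.~D.~K.~Chow and G.~Comp\`ere, ``Black holes in N=8 supergravity from SO(4,4) hidden symmetries,'' arXiv:1404.2602.
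\bibitem{imt} L.~V.~Iliesiu, S.~Murthy and G.~J.~Turiaci, ``Revisiting the logarithmic corrections to the black hole entropy,'' arXiv:2209.13608.
\bibitem{rrt} I.~Rakic, M.~Rangamani and G.~J.~Turiaci, ``Thermodynamics of the near-extremal Kerr spacetime,'' arXiv:2310.04532.
\bibitem{ksst} D.~Kapec, A.~Sheta, A.~Strominger and C.~Toldo, ``Logarithmic corrections to Kerr thermodynamics,'' arXiv:2310.00848.
\bibitem{lm} F.~Larsen and E.~Martinec, ``U(1) charges and moduli in the D1-D5 system,'' hep-th/9905064.
\bibitem{keller} C.~A.~Keller, ``Phase transitions in symmetric orbifold CFTs and universality,'' arXiv:1101.4937.
\bibitem{hks} T.~Hartman, C.~A.~Keller and B.~Stoica, ``Universal spectrum of 2d conformal field theory in the large c limit,'' arXiv:1405.5137.
\bibitem{gsy} D.~Gaiotto, A.~Strominger and X.~Yin, ``New connections between 4D and 5D black holes,'' hep-th/0503217.
\bibitem{blmpsv} J.~C.~Breckenridge, D.~A.~Lowe, R.~C.~Myers, A.~W.~Peet, A.~Strominger and C.~Vafa, ``Macroscopic and microscopic entropy of near-extremal spinning black holes,'' hep-th/9603078.
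\bibitem{hair} N.~Banerjee, I.~Mandal and A.~Sen, ``Black hole hair removal,'' arXiv:0901.0359.
\bibitem{dst} A.~Dabholkar, A.~Sen and S.~P.~Trivedi, ``Black hole microstates and attractor without supersymmetry,'' hep-th/0611143.
\bibitem{dpq} I.~Dey, S.~Pal and J.~Qiao, ``A universal inequality on the unitary 2D CFT partition function,'' arXiv:2407.18174.
\bibitem{deboer} J.~de Boer, ``Six-dimensional supergravity on $S^3\times$AdS$_3$ and 2d conformal field theory,'' hep-th/9806104.
\bibitem{gmt} A.~Ghosh, H.~Maxfield and G.~J.~Turiaci, ``A universal Schwarzian sector in two-dimensional conformal field theories,'' arXiv:1912.07654.
\bibitem{hitz} M.~Heydeman, L.~V.~Iliesiu, G.~J.~Turiaci and W.~Zhao, ``The statistical mechanics of near-BPS black holes,'' arXiv:2011.01953.
\bibitem{bgs} N.~Banerjee, K.~Guha and M.~Saha, ``Logarithmic corrections to the entropy of near-extremal rotating black holes,'' arXiv:2609.01039.
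\bibitem{bhargava} M.~Bhargava, ``Higher composition laws I,'' Ann.\ Math.\ {\bf 159} (2004) 217.
\bibitem{krut} S.~Krutelevich, ``Jordan algebras, exceptional groups, and Bhargava composition,'' J.\ Algebra {\bf 314} (2007) 924.
\bibitem{dmvv} R.~Dijkgraaf, G.~Moore, E.~Verlinde and H.~Verlinde, ``Elliptic genera of symmetric products and second quantized strings,'' hep-th/9608096.
\bibitem{stone} C.~Stone, ``A local limit theorem for nonlattice multi-dimensional distribution functions,'' Ann.\ Math.\ Statist.\ {\bf 36} (1965) 546.
\end{thebibliography}

\end{document}
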